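\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\vp}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\begin{document}

\begin{center}
\LARGE
AN ELEMENTARY PROOF THAT SINGULAR\\
MASAS ARE STRONGLY SINGULAR
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\bigskip

\begin{abstract}
A masa $A$ in a ${\rm II}_1$ factor $N$ is singular if it contains every
unitary of $N$ that normalizes it. Sinclair, Smith, White and Wiggins proved
that such a masa has the weak asymptotic homomorphism property, and hence that
\[\|\E_A-\E_{wAw^*}\|_{\infty,2}\geq\|w-\E_A(w)\|_2\]
for every unitary $w\in N$. We give a short proof from first principles, in
which normalizers are obtained as limits of explicit sums over finite
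partitions in $A$. It uses no intertwining theorem, basic construction or
disintegration of measures, and $N$ need be neither separable nor a factor.
\end{abstract}

\section{Introduction}\label{sec1}

Following Dixmier, \cite{Dix}, a maximal abelian self--adjoint subalgebra
(masa) $A$ of a ${\rm II}_1$ factor $N$ is called \emph{singular} if the only
unitaries $w\in N$ with $wAw^*=A$ are those of $A$. Sinclair and Smith,
\cite{SS}, proposed a quantitative form of this condition. Write $\E_B$ for the
trace preserving conditional expectation onto a von~Neumann subalgebra $B$, and
put $\|\Phi\|_{\infty,2}=\sup_{\|x\|\leq 1}\|\Phi(x)\|_2$ for a bounded linear
map $\Phi$ on $N$. Then $A$ is \emph{strongly singular} if
\begin{equation}\label{eq1.1}
\|\E_A-\E_{wAw^*}\|_{\infty,2}\geq\|w-\E_A(w)\|_2
\end{equation}
for every unitary $w\in N$. The left side vanishes when $w$ normalizes $A$, so
this implies singularity. Popa, Sinclair and Smith, \cite{PSS}, obtained the
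converse up to a factor of $90$ in the separable case. The full converse is due
to Sinclair, Smith, White and Wiggins, \cite{SSWW}, who showed that singular
masas have the weak asymptotic homomorphism property (WAHP), a condition known
from \cite{RSS} to imply \eqref{eq1.1}. The purpose of this note is to give an
elementary proof of their theorem.

The difficulty is to produce a normalizer when the WAHP fails. In \cite{SSWW}
this is done by appealing to Popa's intertwining theory,
\cite[Theorem 2.1, Corollary 2.3]{Po_rig} (see \cite[Theorem A.1]{Po_betti} for
the case of masas), and to Dye's theorem on extending normalizing partial
isometries. Chifan, \cite{Chi}, extended the result to arbitrary masas. His
proof finds a finite projection in the basic construction
$\langle N,e_A\rangle$, splits it into abelian projections by Kadison's
diagonalization theorem, and returns to $N$ through unbounded operators. The
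treatments in \cite{FGS} and \cite[Corollary 1.4.1]{Po_masa} also rest on
intertwining techniques. For separable factors, Mukherjee, \cite{Muk}, gave a
different proof using disintegration of measures and measurable selection.

The proof below, which ends with Theorem~\ref{thm}, replaces this machinery by
the explicit construction of Lemma~\ref{lem1}. One application of that lemma
gives a one--sided normalizer, and a second makes it two--sided. Besides the
basic properties of $\E_A$, we need only the spectral theorem, polar
decomposition, the $\|\cdot\|_2$--completeness of the unit ball of $N$, and the
strong convergence of decreasing nets of projections. Chifan's extension comes
from the same argument (Corollary~\ref{cor}).

Several ingredients are borrowed. Averaging over finite partitions in a masa
goes back to Popa, \cite{Po_kad}, and our quantity $\gamma_P(x)$ is the squared
$2$--norm of such an average of $xe_Ax^*$, the operator that is averaged in
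\cite{Po_rig}. Sums of this kind are combined with random unitaries, as they
are here, in \cite[Section 4]{Jeo}. The view of normalizers as atoms of
conditional measures, which motivates Lemma~\ref{lem1}, is that of \cite{Muk}.
Spectral cuts at $1/2$ are familiar from perturbation theory, the commutation
argument that opens Lemma~\ref{lem2} and the unitary in Lemma~\ref{lem3} are
standard, and the passage from the WAHP to \eqref{eq1.1} is
\cite[Lemma 2.1]{RSS}. What we believe to be new is the construction in
Lemma~\ref{lem1} and its repeated use in Lemma~\ref{lem2}.

\section{Main Results}\label{sec2}

Throughout, $N$ is a von~Neumann algebra with a faithful normal tracial state
$\tau$, $A$ is a masa in $N$, and $\E=\E_A$. For $x\in N$, let $[x]$ be the set
of elements of $N$ in the $\|\cdot\|_2$--closed linear span of $AxA$.

A \emph{partition} is a finite set of orthogonal projections in $A$ with sum
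$1$. The partitions are directed by refinement. For $x\in N$ define
\[
\gamma_P(x)=\sum_{p\in P}\|\E(x^*px)\|_2^2,\qquad
\gamma(x)=\inf_P\gamma_P(x).
\]
Since $\|a\|_2^2+\|b\|_2^2\leq\|a+b\|_2^2$ for $a,b\geq 0$, the net
$\gamma_P(x)$ decreases to $\gamma(x)$. If $Q$ refines $P$, then
$\gamma_Q(x)=\sum_{p\in P}\gamma_Q(px)$, and taking the limit over $Q$ gives
\begin{equation}\label{eq2.1}
\gamma(x)=\sum_{p\in P}\gamma(px).
\end{equation}

As motivation for the first lemma, think of $p\mapsto\E(x^*px)$ as a family of
measures indexed by the spectrum of $A$, and of $\gamma(x)$ as detecting their
atoms. An atom carrying more than half of the mass of a measure is unique, and
each partition locates it by a majority vote.

\begin{lem}\label{lem1}
If $\gamma(x)>0$, then there are a nonzero $y\in[x]$ and a map $\theta$ from
the set of projections of $A$ to itself such that
\begin{equation}\label{eq2.2}
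py=y\theta(p)\quad\text{for every projection }p\in A.
\end{equation}
\end{lem}

\begin{proof}
Scale $x$ so that $\|x\|\leq 1$, and choose $P$ with $\gamma_P(x)<2\gamma(x)$.
By \eqref{eq2.1}, some $p\in P$ satisfies $\|\E(x^*px)\|_2^2<2\gamma(px)$.
Replacing $x$ by $px$, we may assume that
\begin{equation}\label{eq2.3}
\|\E(x^*x)\|_2^2<2\gamma(x).
\end{equation}

For each projection $p\in A$, put $\phi(p)=\E(x^*px)$, and let $\theta(p)\in A$
be the spectral projection of $\phi(p)-\frac12\phi(1)$ for the interval
$(0,\infty)$. The element $\phi(p)-\frac12\phi(1)$ increases with $p$, and
changes sign when $p$ is replaced by $1-p$. As $A$ is abelian, it follows that
\begin{equation}\label{eq2.4}
\theta(q)\leq\theta(p)\ \text{ if } q\leq p,\qquad
\theta(q)\theta(p)=0\ \text{ if } q\leq 1-p.
\end{equation}

For each partition $P$, the map $\xi\mapsto\sum_{q\in P}q\xi\theta(q)$ is an
orthogonal projection on $L^2(N)$. By the first part of \eqref{eq2.4}, these
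projections decrease under refinement, so the net
\[
x_P=\sum_{q\in P}qx\theta(q)
\]
converges in $L^2(N)$ to a vector $y$. By the second part,
\[
x_P^*x_P=\sum_{q\in P}\theta(q)x^*qx\theta(q)\leq\sum_{q\in P}\theta(q)\leq 1,
\]
so $y$ lies in $N$, and thus in $[x]$. When $P$ refines $\{p,1-p\}$,
\eqref{eq2.4} gives $px_P=x_P\theta(p)$, and \eqref{eq2.2} follows in the limit.

Finally, $0\leq\phi(q)\leq 1$, so $\phi(q)\leq\frac12\phi(1)+\theta(q)$ by the
definition of $\theta(q)$. Multiplying by $\phi(q)$, taking traces and summing
over $q\in P$, we obtain
\[
\gamma(x)\leq\sum_{q\in P}\tau(\phi(q)^2)
\leq\tfrac12\tau(\phi(1)^2)+\sum_{q\in P}\tau(\phi(q)\theta(q))
=\tfrac12\|\E(x^*x)\|_2^2+\|x_P\|_2^2 .
\]
Passing to the limit and using \eqref{eq2.3} shows that $y\neq 0$.
\end{proof}

Maximality of $A$ now allows us to apply this lemma again, on the other side.

\begin{lem}\label{lem2}
If $\gamma(x)>0$, then there is a nonzero $z\in[x]$ such that
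\begin{equation}\label{eq2.5}
zAz^*\subseteq A\quad\text{and}\quad z^*Az\subseteq A.
\end{equation}
\end{lem}

\begin{proof}
Any $y\in N$ satisfying a relation of the form \eqref{eq2.2} has
$yAy^*\subseteq A'\cap N=A$, because
\[
p\,yay^*=y\theta(p)ay^*=ya\theta(p)y^*=yay^*\,p
\]
for all $a\in A$ and all projections $p\in A$.

Take $y$ and $\theta$ from Lemma~\ref{lem1}. Then $\E(ypy^*)=ypy^*$, so for
every partition $P$,
\[
\gamma_P(y^*)=\sum_{p\in P}\|ypy^*\|_2^2
=\Big\|\sum_{p\in P}py^*yp\Big\|_2^2
\geq\tau\Big(\sum_{p\in P}py^*yp\Big)^2=\|y\|_2^4 .
\]
Thus $\gamma(y^*)>0$, and Lemma~\ref{lem1} provides a nonzero element of
$[y^*]$, which we write as $z^*$, satisfying a relation of the form
\eqref{eq2.2}. Hence $z^*Az\subseteq A$. Moreover $z\in[y]\subseteq[x]$. Since
$A$ is abelian, the relation $py=y\theta(p)$ passes from $y$ to every element
of $[y]$. In particular it holds for $z$, and so $zAz^*\subseteq A$.
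\end{proof}

\begin{lem}\label{lem3}
If $A$ is singular and $\E(x)=0$, then $\gamma(x)=0$.
\end{lem}

\begin{proof}
Suppose that $\gamma(x)>0$, and take $z$ from Lemma~\ref{lem2}. As $\E$ vanishes
on $[x]$, we have $z\notin A$, so some projection $e\in A$ does not commute
with $z$. After interchanging $e$ and $1-e$ if necessary, $ez(1-e)\neq 0$. This
element also lies in $[x]$ and satisfies \eqref{eq2.5}, so we may assume that
$z=ez(1-e)$.

Let $z=v|z|$ be the polar decomposition. Then $|z|\in A$, and $v$ is the
$\|\cdot\|_2$--limit of the contractions $z(|z|+1/n)^{-1}$, so $v$ satisfies
\eqref{eq2.5} as well. The projections $vv^*\leq e$ and $v^*v\leq 1-e$ are
orthogonal and lie in $A$. With $r=1-vv^*-v^*v$, the operator $w=v+v^*+r$ is
therefore a self--adjoint unitary, and
\[
waw=vav^*+v^*av+ra\in A,\qquad a\in A.
\]
Since $w^2=1$, this gives $wAw=A$. But $ew(1-e)=v\neq 0$, so $w\notin A$,
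contrary to singularity.
\end{proof}

Recall from \cite{RSS,SSWW} that $A$ has the \emph{weak asymptotic homomorphism
property} if, for all $x_1,\ldots,x_k,y_1,\ldots,y_k\in N$ and $\vp>0$, some
unitary $u\in A$ satisfies
\begin{equation}\label{eq2.6}
\|\E(x_iuy_j)-\E(x_i)u\E(y_j)\|_2<\vp,\qquad 1\leq i,j\leq k.
\end{equation}
We find $u$ by attaching random signs to a sufficiently fine partition. When
$N$ is a ${\rm II}_1$ factor, the following is the main theorem of \cite{SSWW}.

\begin{thm}\label{thm}
Every singular masa $A$ in $N$ has the WAHP and is strongly singular.
\end{thm}

\begin{proof}
For $u\in A$ and $x,y\in N$ we have
\[
\E(xuy)-\E(x)u\E(y)=\E\big((x-\E(x))u(y-\E(y))\big),
\]
so in proving \eqref{eq2.6} we may assume that $\E(x_i)=\E(y_j)=0$. By the
polarization identity
\[
xuy=\frac14\sum_{\lambda^4=1}\lambda\,(y+\lambda x^*)^*u(y+\lambda x^*),
\]
it then suffices, given a finite set $F\subseteq\ker\E$, to find a unitary
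$u\in A$ with $\|\E(x^*ux)\|_2<\vp$ for all $x\in F$.

Lemma~\ref{lem3} and passage to a common refinement give a partition $P$ with
$\sum_{x\in F}\gamma_P(x)<\vp^2$. For $s\in\{-1,1\}^P$, let $u_s$ be the unitary
$\sum_{p\in P}s_p\,p\in A$. The cross terms cancel on averaging over $s$, leaving
\[
2^{-|P|}\sum_{s}\sum_{x\in F}\|\E(x^*u_sx)\|_2^2
=\sum_{x\in F}\gamma_P(x)<\vp^2 .
\]
At least one $u_s$ is therefore as required, and $A$ has the WAHP.

We deduce \eqref{eq1.1} as in \cite[Lemma 2.1]{RSS}. Given a unitary $w\in N$
and $\vp>0$, the WAHP supplies a unitary $u\in A$ with
\[
\|\E(w^*uw)\|_2\leq\|\E(w^*)u\E(w)\|_2+\vp\leq\|\E(w)\|_2+\vp .
\]
Since $\E_{wAw^*}(u)=w\E(w^*uw)w^*$, we have
\begin{align*}
\|\E-\E_{wAw^*}\|_{\infty,2}^2&\geq\|u-\E_{wAw^*}(u)\|_2^2\\
&=1-\|\E(w^*uw)\|_2^2\geq 1-(\|\E(w)\|_2+\vp)^2 .
\end{align*}
As $\vp\to 0$, the last expression tends to
$1-\|\E(w)\|_2^2=\|w-\E(w)\|_2^2$.
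\end{proof}

Singularity was used only in the last line of the proof of Lemma~\ref{lem3}.
Without it, the argument gives the theorem proved for ${\rm II}_1$ factors by
Chifan, \cite{Chi}.

\begin{cor}\label{cor}
Let $A$ be any masa in $N$, and let $M$ be the von~Neumann algebra generated by
the unitaries of $N$ that normalize $A$. Given
$x_1,\ldots,x_k,y_1,\ldots,y_k\in N$ and $\vp>0$, there is a unitary $u\in A$
such that
\[
\|\E(x_iuy_j)-\E(\E_M(x_i)u\E_M(y_j))\|_2<\vp,\qquad 1\leq i,j\leq k.
\]
\end{cor}

\begin{proof}
Suppose that $\E_M(x)=0$ and $\gamma(x)>0$. Then $\E(x)=0$, and the proof of
Lemma~\ref{lem3} gives a nonzero $z\in[x]$ of the form $z=ew(1-e)|z|$, where
$e,|z|\in A$ and $w$ normalizes $A$. Thus $z\in M$, which is impossible since
$\E_M$ vanishes on $[x]$. Hence $\gamma$ vanishes on $\ker\E_M$. For $u\in A$,
\[
\E(xuy)-\E(\E_M(x)u\E_M(y))=\E\big((x-\E_M(x))u(y-\E_M(y))\big),
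\]
so the polarization and averaging in the proof of Theorem~\ref{thm} apply with
$\ker\E_M$ in place of $\ker\E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chi} I.~Chifan, On the normalizing algebra of a MASA in a ${\rm II}_1$
factor, arXiv:math/0606225.

\bibitem{Dix} J.~Dixmier, Sous-anneaux ab\'eliens maximaux dans les facteurs de
type fini, \emph{Ann. of Math.} {\bf 59} (1954), 279--286.

\bibitem{FGS} J.~Fang, M.~Gao and R.~R.~Smith, The relative weak asymptotic
homomorphism property for inclusions of finite von Neumann algebras,
arXiv:1005.3049.

\bibitem{Jeo} Y.~Jeong, Flattening and asymptotic orthogonalization of
completely positive maps, arXiv:2608.14487.

\bibitem{Muk} K.~Mukherjee, Masas and bimodule decompositions of ${\rm II}_1$
factors, arXiv:0812.1257.

\bibitem{Po_kad} S.~Popa, On a problem of R.~V.~Kadison on maximal abelian
$*$-subalgebras in factors, \emph{Invent. Math.} {\bf 65} (1981), 269--281.

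\bibitem{Po_betti} S.~Popa, On a class of type ${\rm II}_1$ factors with Betti
numbers invariants, \emph{Ann. of Math.} {\bf 163} (2006), 809--899.

\bibitem{Po_rig} S.~Popa, Strong rigidity of ${\rm II}_1$ factors arising from
malleable actions of $w$-rigid groups, I, \emph{Invent. Math.} {\bf 165}
(2006), 369--408.

\bibitem{Po_masa} S.~Popa, Constructing MASAs with prescribed properties,
arXiv:1610.08945.

\bibitem{PSS} S.~Popa, A.~M.~Sinclair and R.~R.~Smith, Perturbations of
subalgebras of type ${\rm II}_1$ factors, \emph{J. Funct. Anal.} {\bf 213}
(2004), 346--379.

\bibitem{RSS} G.~Robertson, A.~M.~Sinclair and R.~R.~Smith, Strong singularity
for subalgebras of finite factors, \emph{Internat. J. Math.} {\bf 14} (2003),
235--258.

\bibitem{SS} A.~M.~Sinclair and R.~R.~Smith, Strongly singular masas in type
${\rm II}_1$ factors, \emph{Geom. Funct. Anal.} {\bf 12} (2002), 199--216.

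\bibitem{SSWW} A.~M.~Sinclair, R.~R.~Smith, S.~A.~White and A.~Wiggins, Strong
singularity of singular masas in ${\rm II}_1$ factors, \emph{Illinois J. Math.}
{\bf 51} (2007), 1077--1084.

\end{thebibliography}

\end{document}
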